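\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin = 2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dyson's Formula and the Collapse Threshold\\for Relativistic Charged Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest number of pseudo-relativistic bosons of charges $\pm1$ that does not collapse is asymptotic to $\lambda_c\alpha^{-4}$ as the fine structure constant $\alpha$ tends to zero, and we express $\lambda_c$ through a Gagliardo-Nirenberg constant. Earlier results place this number between multiples of $\alpha^{-3}$ and $\alpha^{-5}$. We also find the leading term of the ground-state energy of $N$ particles, uniformly for $N\alpha^4\le\lambda<\lambda_c$. This extends Dyson's formula, proved by Lieb and Solovej for non-relativistic particles, to the whole subcritical range.
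\end{abstract}

\section{Introduction}

\subsection{Primer on Bogoliubov theory}
We begin with the few facts about Bogoliubov's approximation \cite{B} that we need; a fuller account for charged particles is in \cite[Section 3]{LS2}. The approximation replaces a Bose gas by independent oscillators. An oscillator with kinetic energy $\tau>0$ and coupling $g\ge0$ to the condensate contributes the energy
\begin{equation}\label{eq:b}
\min_{\nu\ge0}\Big[\tau\nu+g\big(\nu-\sqrt{\nu(\nu+1)}\big)\Big]=-b(\tau,g),\qquad
b(\tau,g):=\tfrac12\Big(\tau+g-\sqrt{\tau^2+2\tau g}\Big).
\end{equation}
The optimal occupation number $\nu$ is at most $g/(2\tau)$. The function $b$ is homogeneous of degree one, decreasing in $\tau$, and increasing and convex in $g$. Both $b$ and $\partial_gb$ vanish at $g=0$, and for $s\ge1$,
\begin{equation}\label{eq:bprop}
\partial_gb\le\frac12,\qquad \partial_g^2b\le\frac1{2\tau},\qquad b(\tau,sg)\le s^2b(\tau,g),\qquad b(\tau/s,g)\le s\,b(\tau,g).
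\end{equation}

In a Coulomb gas of density $\rho$, the oscillator of momentum $k$ has $g=4\pi\alpha\rho/k^2$. Summing over $k$ gives the energy density $-I_0(\alpha\rho)^{5/4}$ if $\tau=k^2/2$, and $-J(\alpha\rho)^{4/3}$ if $\tau=|k|$, where
\begin{equation}\label{eq:J}
I_0:=\int_{\R^3}b\Big(\frac{k^2}2,\frac{4\pi}{k^2}\Big)\frac{dk}{(2\pi)^3},\qquad
J:=\int_{\R^3}b\Big(|k|,\frac{4\pi}{k^2}\Big)\frac{dk}{(2\pi)^3}=\frac{3\,\Gamma(2/3)\Gamma(5/6)}{2\pi^{7/6}}\approx0.603.
\end{equation}
The first expression is Foldy's law \cite{Fo}, which was proved for jellium at high density in \cite{LS1,S}. Our kinetic energy will be $T(p):=\sqrt{p^2+1}-1$, in units where $\hbar$, the mass and the speed of light equal one. It satisfies
\begin{equation}\label{eq:T}
\tfrac25\min\{p^2,|p|\}\le T(p)\le\min\{p^2/2,|p|\}.
\end{equation}
The corresponding energy density is $-F(\alpha\rho)$, with
\begin{equation}
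F(s):=\int_{\R^3}b\Big(T(k),\frac{4\pi s}{k^2}\Big)\frac{dk}{(2\pi)^3}.
\end{equation}
Rescaling $k$ and using dominated convergence, one finds
\begin{equation}\label{eq:Flimits}
\lim_{s\to0}s^{-5/4}F(s)=I_0,\qquad\lim_{s\to\infty}s^{-4/3}F(s)=J.
\end{equation}

\subsection{Dyson's formula}
The two-component charged Bose gas consists of $N$ particles with positions $x_i\in\R^3$ and charges $e_i=\pm1$. Its states are the normalized symmetric functions in $L^2((\R^3\times\{\pm1\})^N)$, and its potential energy is $\alpha V_C$, where
\[
V_C:=\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}.
\]
Let $E^{\rm nr}(N,\alpha)$ be the ground-state energy of $\sum_ip_i^2/2+\alpha V_C$, with $p_i=-i\nabla_i$. Dyson \cite{D} showed in 1967 that it is at most a negative multiple of $N^{7/5}$, and he conjectured that the exact coefficient is obtained by applying Foldy's law locally. Conlon, Lieb, and Yau \cite{CLY} confirmed the exponent. The conjecture itself was settled by the following theorem.

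\begin{theorem}[Lieb, Solovej \cite{LS2}; Solovej \cite{S}]\label{thm:LS}
As $N\to\infty$, $E^{\rm nr}(N,\alpha)=-(A+o(1))\alpha^2N^{7/5}$, where
\[
-A:=\inf_{\|u\|_2=1}\Big\{\frac12\int|\nabla u|^2-I_0\int|u|^{5/2}\Big\}.
\]
\end{theorem}

\subsection{The relativistic Dyson formula}
We turn to the Hamiltonian
\begin{equation}
H:=\sum_{i=1}^NT(p_i)+\alpha V_C .
\end{equation}
Let $E(N,\alpha)$ be the infimum of its quadratic form over states in $H^{1/2}$. At short distances both terms of $H$ scale as an inverse length, so the gas may collapse, meaning that $E(N,\alpha)=-\infty$. We define the critical particle number
\[
N_c(\alpha):=\sup\{N:E(N,\alpha)>-\infty\}.
\]

For gravitating bosons the analogous number was estimated by Lieb and Thirring \cite{LT} and found asymptotically by Lieb and Yau \cite{LY1}. There the collapse is caused by the mean field. In a Coulomb gas the mean-field energy is non-negative, and collapse can only come from correlations.

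Stability of relativistic Coulomb systems of fermions was proved by Conlon \cite{Co}, Fefferman and de la Llave \cite{FL}, and Lieb and Yau \cite{LY2}. Such results apply to $H$ if one freezes the positive particles and gives the negative ones $N$ spin states. In this way \cite[Equation (2.9)]{LLS} yields the following.

\begin{theorem}[Lieb, Loss, Siedentop \cite{LLS}]
If $\pi/2+3.25\,N^{1/3}\le1/\alpha$, then $E(N,\alpha)\ge-N$.
\end{theorem}

When the positive particles are static, the power $N^{1/3}$ is optimal \cite[Theorem 4]{LY2}. In the other direction, Dyson's bound and \eqref{eq:T} give $E(N,\alpha)<-N$ when $N\alpha^5$ is large, and this forces collapse (see Subsection \ref{sub:prelim}). For small $\alpha$ these results give
\[
C^{-1}\alpha^{-3}\le N_c(\alpha)\le C\alpha^{-5}.
\]
We have found no sharper bounds in the literature, and no relativistic version of Theorem \ref{thm:LS}.

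To state our result, we introduce the relativistic Dyson energy
\begin{equation}
E^D(N,\alpha):=\inf_{\|u\|_2=1}\Big\{N\langle u,T(p)u\rangle-\int F(\alpha N|u|^2)\,dx\Big\},
\end{equation}
where $u\in H^{1/2}(\R^3)$. Let $S$ be the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|u\|_2^{2/3}\langle u,|p|u\rangle\ge S\int_{\R^3}|u|^{8/3}\,dx,
\end{equation}
and put
\[
\lambda_c:=(S/J)^3 .
\]
The Sobolev inequality for $|p|$ \cite[Theorem 8.4]{LL} and a Gaussian trial function give $(2\pi^2)^{1/3}\le S\le16/3^{3/2}$, so that $89<\lambda_c<134$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $0<\lambda<\lambda_c$. As $N\to\infty$, uniformly over all $\alpha>0$ with $N\alpha^4\le\lambda$,
\[
E(N,\alpha)=(1+o(1))\,E^D(N,\alpha)>-\infty .
\]
\item[(ii)] Let $\lambda>\lambda_c$. If $N$ is large enough and $N\alpha^4\ge\lambda$, then $E(N,\alpha)=-\infty$.
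\end{enumerate}
In particular, $\alpha^4N_c(\alpha)\to\lambda_c$ as $\alpha\to0$.
\end{theorem}

On its way to collapse the gas passes through three regimes.

\begin{corollary}\label{cor:regimes}
Let $N\to\infty$, and take the infima below over $\|u\|_2=1$.
\begin{enumerate}
\item[(a)] If $N\alpha^{5/2}\to0$, then $\alpha^{-2}N^{-7/5}E(N,\alpha)\to-A$.
\item[(b)] If $N\alpha^{5/2}\to\infty$ and $N\alpha^4\to0$, then
$\alpha^{-8/3}N^{-5/3}E(N,\alpha)\to\inf\{\frac12\int|\nabla u|^2-J\int|u|^{8/3}\}$.
\item[(c)] If $N\alpha^4\to\lambda\in(0,\lambda_c)$, then
$N^{-1}E(N,\alpha)\to\inf\{\langle u,T(p)u\rangle-J\lambda^{1/3}\int|u|^{8/3}\}$.
\end{enumerate}
\end{corollary}

The main work is the lower bound. As explained in \cite{LS2}, both terms of the Dyson functional need the kinetic energy at full strength: the first at low momenta and the second at high momenta. In \cite{LS2} the two ranges are separated at a fixed scale. The question of collapse is invariant under dilations, so no such scale is given in advance. We instead write the energy as an average over balls of all sizes, with the interaction in each ball involving a single mode. The particle configuration then decides how the kinetic energy of a ball is used. Sparsely occupied balls produce the function $b$, and crowded balls produce the kinetic energy of the condensate. The argument does not rely on Theorem \ref{thm:LS}. For the upper bound we use the trial states of \cite{D,S}.

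\section{Analytical tools}
This section lists the ingredients of the lower bound. The two theorems are proved in Section \ref{sec:tools} and the two lemmas in Appendix \ref{app:A}.

We write $B=B(z,r)$ for an open ball in $\R^3$, and $2B=B(z,2r)$. The letters $z,r$ always denote the centre and radius of $B$. Given a function $\psi$ and a number $\kappa>0$, let
\[
\psi_B(x):=r^{-3/2}\psi\Big(\frac{x-z}r\Big),\qquad k_B:=\frac\kappa r,\qquad
P_B:=|\psi_B\rangle\langle\psi_B|,\qquad R_B:=1_B-\frac{|1_B\rangle\langle1_B|}{|B|}.
\]
The first tool is a form of Calder\'on's reproducing formula \cite{Ca}. Decompositions of the Coulomb and kinetic energies over balls go back to \cite{FL}. Averaging over translates was used for Bose gases in \cite{CLY}, and with a gap term like $R_B$ in \cite{BFS}, among other works.

\begin{lemma}\label{lem:wavelet}
For every $\eps>0$ there are a real radial $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=0$ and $\|\psi\|_2=1$, and numbers $\kappa>0$ and $0<\omega\le1+\eps$, such that the measure
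\[
d\mu(B):=\omega\,\frac{k_B^2\,dk_B\,dz}{2\pi^2}=\frac{\omega\kappa^3}{2\pi^2}\,\frac{dr\,dz}{r^4}
\]
on the set of balls satisfies
\begin{equation}\label{eq:resolution}
\int P_B\,d\mu=1,\qquad\int\frac{R_B}r\,d\mu=C_\eps|p|,\qquad
\int\frac{4\pi}{k_B^2}\psi_B(x)\psi_B(y)\,d\mu=\frac1{|x-y|}.
\end{equation}
Moreover, if $m>0$ and $m(\sigma k)\le\max\{\sigma,\sigma^{-1}\}^2m(k)$ for all $\sigma,k>0$, then
\begin{equation}\label{eq:multiplier}
\int m(k_B)P_B\,d\mu\le(1+\eps)\,m(|p|).
\end{equation}
\end{lemma}

We fix such a choice for each $\eps$. Constants denoted by $C_\eps$ may depend on it.

In each ball we shall use the next inequality. It requires neither symmetry nor any a priori knowledge of condensation.

\begin{theorem}[One-mode Bogoliubov inequality]\label{thm:onemode}
Let $\Omega$ be a probability space, and let $\varphi$ be a bounded real function on it with mean $0$ and $\|\varphi\|_2=1$. Put $P=|\varphi\rangle\langle\varphi|$ and $R=1-|1\rangle\langle1|$. For all $n\ge1$, all signs $e_i$ and all $\tau,\gamma>0$, we have on $L^2(\Omega^n)$
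\[
\sum_{i=1}^n(\tau P_i+\gamma R_i)+\sum_{i<j}e_ie_j\varphi(x_i)\varphi(x_j)\ge-b(\tau,n)-\frac{Cn}\gamma,
\]
where $C$ depends only on $\|\varphi\|_\infty$.
\end{theorem}

We also need the Fefferman-Phong inequality \cite{Fe} in a version where the hypothesis is imposed on some of the balls only.

\begin{theorem}[Restricted Fefferman-Phong inequality]\label{thm:FP}
Let $\mathcal A$ be a measurable set of balls, and let $W\ge0$ satisfy $\|W\|_{L^2(B)}\le\eta\,r^{1/2}$ for all $B\in\mathcal A$. For $u\in H^{1/2}(\R^3)$ put $u_{\mathcal A}:=\int_{\mathcal A}P_Bu\,d\mu$. Then
\[
\int W|u_{\mathcal A}|^2\,dx\le C_\eps\,\eta\,\langle u,|p|u\rangle .
\]
In particular, $W\le C_\eps\eta|p|$ if $\mathcal A$ contains all balls.
\end{theorem}

For a finite set $Y\subset\R^3$, let $n_B(Y)$ be the number of its points in $B$.

\begin{lemma}\label{lem:count}
For an integer $j\ge1$ let $U_{j,Y}(x):=\int r^{-1}1_B(x)\,1(n_{2B}(Y)\ge j)\,d\mu$. For every ball $B$,
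\begin{equation}\label{eq:Ulocal}
\|U_{j,Y}\|_{L^2(B)}\le C_\eps\big(1+n_{2B}(Y)/j\big)^{1/3}r^{1/2}.
\end{equation}
If $Y$ has at most $N$ points and $j\le N$, then $U_{j,Y}\le C_\eps(N/j)^{1/3}|p|$.
\end{lemma}

For $j=1$ the last bound is the many-centre Hardy inequality found in \cite[Section 2]{FHLS}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}\label{sub:prelim}
We use two standard observations. First, one can add to any compactly supported state a distant particle with arbitrarily small kinetic energy. Hence
\begin{equation}\label{eq:mono}
E(N+1,\alpha)\le E(N,\alpha)\le0 .
\end{equation}
Second, if $E(N,\alpha)<-N$, then $E(N,\alpha')=-\infty$ for all $\alpha'\ge\alpha$. Indeed, since $T\ge|p|-1$, the form $\sum_i|p_i|+\alpha V_C$ is negative in some state, and it remains so with $\alpha'$ in place of $\alpha$. Now dilate this state and use $T\le|p|$.

\subsection{Scaling}
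Fix $\lambda>0$ and assume $N\alpha^4\le\lambda$. Constants $C$ may depend on $\lambda$, but not on $N$ or $\alpha$. Define
\begin{equation}
h:=\min\{N^{-1/5},(N\alpha)^{-1/3}\},\qquad c:=h/\alpha,\qquad K:=Nh^3 .
\end{equation}
We shall measure lengths in units of $c$. The condensate then has size of order one, $h$ is the correlation length, and $K$ is the number of particles in a correlation volume. Treating the cases $\alpha\le N^{-2/5}$ and $\alpha\ge N^{-2/5}$ separately, one checks that
\begin{equation}\label{eq:params}
K=\min\{N^{2/5},\alpha^{-1}\}=\min\{h^{-2},c/h\},\qquad C^{-1}N^{1/4}\le K\le N^{2/5},\qquad c\ge C^{-1}.
\end{equation}
The operator $c^2H$ is unitarily equivalent to
\[
\widetilde H:=\sum_{i=1}^Nt(p_i)+hV_C,\qquad t(p):=c^2T(p/c)=c\sqrt{p^2+c^2}-c^2,
\]
whose ground-state energy is $\widetilde E:=c^2E(N,\alpha)$. For $0\le v\le c$, the Cauchy-Schwarz inequality gives $v|p|+c\sqrt{c^2-v^2}\le t(p)+c^2$. Therefore
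\begin{equation}\label{eq:pt}
v|p|\le t(p)+v^2\quad(0\le v\le c),\qquad\text{and in particular}\qquad|p|\le C(t(p)+1).
\end{equation}

The same scaling gives $c^2E^D(N,\alpha)=N\cE_0$, where
\[
\cE_0:=\inf_{\|u\|_2=1}\cE(u),\qquad\cE(u):=\langle u,tu\rangle-\int G(|u|^2)\,dx,
\]
and, with $\tilde t(k):=t(k/h)/K$,
\begin{equation}\label{eq:G}
G(s):=\frac{c^5}NF\Big(\frac{\alpha Ns}{c^3}\Big)
=\frac1N\int b\Big(t(k),\frac{4\pi hNs}{k^2}\Big)\frac{dk}{(2\pi)^3}
=\int b\Big(\tilde t(k),\frac{4\pi s}{k^2}\Big)\frac{dk}{(2\pi)^3}.
\end{equation}
The function $G$ is convex and vanishes at $0$. By \eqref{eq:T} and \eqref{eq:params},
\begin{equation}\label{eq:ttilde}
\tfrac25\min\{k^2,|k|\}\le\tilde t(k)\le
\begin{cases}k^2/2&\text{if }\alpha\le N^{-2/5},\\ |k|&\text{if }\alpha\ge N^{-2/5}.\end{cases}
\end{equation}
Thus $G(s)\ge I_0s^{5/4}$ in the first case and $G(s)\ge Js^{4/3}$ in the second. For any $J'>J$, \eqref{eq:Flimits} implies $F(s)\le J's^{4/3}+C_{J'}s^{5/4}$. As $Nh^5\le1$, this gives
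\begin{equation}\label{eq:Gupper}
G(s)\le J'a\,s^{4/3}+C_{J'}s^{5/4},\qquad a:=c\,(N\alpha^4)^{1/3}\le1 .
\end{equation}

Let $\mathcal D_L$ be the set of real $u$ with $\|u\|_2=1$ whose Fourier transform is supported in $\{|p|\le L\}$. The following properties of $\cE$ are proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:functional}
Let $\lambda<\lambda_c$.
\begin{enumerate}
\item[(a)] $-C\le\cE_0\le-C^{-1}$.
\item[(b)] If $\|u\|_2\le1$ and $0\le\delta\le C^{-1}$, then $(1-\delta)\langle u,tu\rangle-(1+\delta)\int G(|u|^2)\ge\cE_0-C\delta$.
\item[(c)] For $\delta>0$ there is $L$, depending only on $\delta$ and $\lambda$, such that $\inf_{\mathcal D_L}\cE\le\cE_0+\delta$.
\end{enumerate}
\end{lemma}

\subsection{Rescaled theorems}
Theorem \ref{thm:main} reduces to the next two statements. In both, $o(1)$ refers to $N\to\infty$ and is uniform for $N\alpha^4\le\lambda$.

\begin{theorem}\label{thm:lower}
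If $\lambda<\lambda_c$, then $\widetilde E\ge N(\cE_0-o(1))$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For any $\lambda,L>0$, we have $\widetilde E\le N(\cE(u)+o(1))$ uniformly over $u\in\mathcal D_L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\lambda<\lambda_c$, the two theorems and Lemma \ref{lem:functional}(c) give $\widetilde E=N(\cE_0+o(1))$. By Lemma \ref{lem:functional}(a), this is part (i).

Let $\lambda>\lambda_c$. By Subsection \ref{sub:prelim}, it suffices to show that $E(N,\alpha)<-N$ when $N\alpha^4=\lambda$ and $N$ is large. In that case $\alpha\ge N^{-2/5}$ and $c=\lambda^{-1/3}$, so
\[
\cE(u)\le\lambda^{-1/3}\langle u,|p|u\rangle-J\int|u|^{8/3}.
\]
The constant $S$ can be computed using real functions \cite[Theorem 7.13]{LL}, and $\lambda^{-1/3}S<J$. By density, the right side is negative for some $L$ and some $u\in\mathcal D_L$. After a dilation of $u$, which changes $L$ and is independent of $N$, it is less than $-c^2-1$. Theorem \ref{thm:upper} now gives $\widetilde E<-c^2N$ for large $N$.
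\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
In case (a), $c^{-2}=\alpha^2N^{2/5}\to0$. In cases (b) and (c), $c^{-2}=(N\alpha^4)^{2/3}$. So $t$ converges locally uniformly, with limit $p^2/2$ in (a) and (b). By \eqref{eq:Flimits} and \eqref{eq:G}, $G(s)/s$ converges to $I_0s^{1/4}$ in (a) and to $Js^{1/3}$ otherwise. These functions are monotone, so the convergence is uniform on bounded intervals. Hence $\cE$ converges uniformly on each $\mathcal D_L$. By Lemma \ref{lem:functional}(c) and density, $\cE_0$ converges to the infimum of the limiting functional. It remains to undo the scaling.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\subsection{Preliminaries}
We drop the symmetry requirement and fix the charges. Let $\eps>0$ be small, and take $\psi$, $\kappa$, $\mu$ from Lemma \ref{lem:wavelet}. Constants $C$ without a subscript do not depend on $\eps$. Let $N$ be large and put
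\[
\gamma:=N^{1/6},\qquad\Lambda:=N^{1/10},\qquad M:=\lceil\Lambda K\rceil\le N .
\]
For each ball, define
\[
t_B:=(1-2\eps)\,t(k_B),\qquad w_B:=\frac{4\pi h}{k_B^2|B|}=\frac{3h}{\kappa^2r},\qquad f_B(n):=b(t_B,w_Bn).
\]
By \eqref{eq:ttilde}, $w_B/t_B\le C_\eps K^{-1}\max\{1,r/h\}$. Hence \eqref{eq:bprop} gives
\begin{equation}\label{eq:f}
0\le f_B'(n)\le C_\eps\Lambda w_B\min\{1,n/K\},\qquad0\le f_B''(n)\le C_\eps\Lambda w_B/K\qquad\text{if }r\le\Lambda h .
\end{equation}

Write $X=\{x_1,\dots,x_N\}$ and $X_i=X\setminus\{x_i\}$; we may assume that the points are distinct. We abbreviate $n_B=n_B(X)$ and $\mathcal P=\sum_i|p_i|$. Applying Lemma \ref{lem:count} in the variable $x_i$, with $X_i$ held fixed, we obtain for $1\le j\le N$
\begin{equation}\label{eq:apriori}
\int w_Bn_B\,1(n_{2B}>j)\,d\mu=\frac{3h}{\kappa^2}\sum_iU_{j,X_i}(x_i)\le C_\eps(K/j)^{1/3}\,\mathcal P .
\end{equation}

\subsection{The energy in one ball}
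Since $t$ is increasing and $t(k)/k^2$ is decreasing in $|k|$, \eqref{eq:multiplier} applies to $t$ and to $1/t$. In particular, $\int t_BP_B\,d\mu\le(1-\eps)t$. Let $\varphi_B:=|B|^{1/2}\psi_B$, so that $|\varphi_B|\le C_\eps$. By \eqref{eq:resolution},
\begin{equation}\label{eq:decomp}
\widetilde H\ge\eps\sum_it(p_i)-C_\eps\gamma h\,\mathcal P+\int H_B\,d\mu,
\end{equation}
where
\[
H_B:=\sum_i\big(t_BP_{B,i}+\gamma w_BR_{B,i}\big)+w_B\sum_{i<j}e_ie_j\varphi_B(x_i)\varphi_B(x_j).
\]
As forms on $H^{1/2}$, the integrals converge absolutely. For the interaction this follows from $\int k_B^{-2}|\psi_B(x)\psi_B(y)|\,d\mu\le C_\eps/|x-y|$ and Kato's inequality.

The operator $H_B$ preserves the set of particles lying in $B$ and does not act on the others. We may therefore fix this set and the positions of the remaining particles. Then $n_B$ and $n_{2B}$ are numbers, and we distinguish two cases.

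If $n_{2B}>M$, we use only $(\sum_ie_i\varphi_B(x_i))^2\ge0$ and $R_B\ge0$, which give
\begin{equation}\label{eq:crowded}
H_B\ge t_B\sum_iP_{B,i}-C_\eps w_Bn_B .
\end{equation}
If $n_{2B}\le M$, we apply Theorem \ref{thm:onemode} to $B$ with normalized Lebesgue measure and $\tau=t_B/w_B$. There is no interaction when $n_B\le1$, so
\begin{equation}\label{eq:sparse}
H_B\ge-\big(f_B(n_B)+C_\eps\gamma^{-1}w_Bn_B\big)\,1(n_B\ge2).
\end{equation}

By \eqref{eq:apriori} with $j=M$ and $j=1$, the error terms in \eqref{eq:crowded} and \eqref{eq:sparse} integrate to at most $C_\eps(\Lambda^{-1/3}+K^{1/3}/\gamma)\mathcal P$. Each of $\Lambda^{-1/3}$, $K^{1/3}/\gamma$ and $\gamma h$ is at most $N^{-1/30}$. Large balls contribute little, because $f_B(n)\le w_Bn/2$ gives $\int_{r>\Lambda h}f_B(n_B)\,d\mu\le C_\eps N/\Lambda$.

For a finite set $Y$, define
\[
t_Y:=\int t_BP_B\,1(n_{2B}(Y)\ge M)\,d\mu,\qquad\mathcal C(Y):=\{B:r\le\Lambda h,\ n_B(Y)\ge2\}.
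\]
If $x_i\in B$, then $n_{2B}>M$ is equivalent to $n_{2B}(X_i)\ge M$. So the kinetic terms kept in \eqref{eq:crowded} add up to $\sum_it_{X_i}$, where $t_{X_i}$ acts on $x_i$. We have shown that
\begin{equation}\label{eq:step1}
\widetilde H\ge\eps\sum_it(p_i)+\sum_it_{X_i}-\int_{\mathcal C(X)}f_B(n_B)\,d\mu-C_\eps N^{-1/30}(\mathcal P+N).
\end{equation}

\subsection{The condensate}
We next let one particle move in a potential generated by the others, in the spirit of \cite{Le,LT,LY1}. The potential comes from the tangent lines of the convex functions $f_B$. Put $f_B^*(n):=nf_B'(n)-f_B(n)$, which is non-negative and increasing, and
\[
V_Y(x):=\int_{\mathcal C(Y)}f_B'(n_B(Y))\,1_B(x)\,d\mu,\qquad D(Y):=\int_{\mathcal C(Y)}f_B^*(n_B(Y))\,d\mu .
\]
The radii of the balls in $\mathcal C(Y)$ are bounded away from zero, so $V_Y$ is bounded and $D(Y)$ is finite.

\begin{lemma}\label{lem:onebody}
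For every finite set $Y$, as forms on $H^{1/2}(\R^3)$,
\[
t_Y\ge V_Y+\cE_0-C\eps-N^{-1}D(Y)-C_\eps N^{-1/15}|p| .
\]
\end{lemma}

\begin{proof}
Let $\|u\|_2=1$ and $\mathcal A:=\{B:n_{2B}(Y)<M\}$. Write $u=u_{\mathcal A}+v$, where $v=\int_{\mathcal A^c}P_Bu\,d\mu$. By \eqref{eq:resolution}, $\|v\|_2\le1$.

We first bound the kinetic energy of $v$. The Cauchy-Schwarz inequality and \eqref{eq:multiplier} for $1/t$ give
\[
|\langle g,v\rangle|^2\le\langle u,t_Yu\rangle\int t_B^{-1}|\langle g,\psi_B\rangle|^2\,d\mu\le\frac{1+\eps}{1-2\eps}\langle u,t_Yu\rangle\langle g,t^{-1}g\rangle .
\]
Taking $g=t\,1(|p|\le L)v$ and letting $L\to\infty$, we get
\begin{equation}\label{eq:ob1}
\langle u,t_Yu\rangle\ge(1-3\eps)\langle v,tv\rangle .
\end{equation}

Next we show that $u_{\mathcal A}$ hardly feels the potential. By \eqref{eq:f},
\[
V_Y\le C_\eps\frac{\Lambda h}K\sum_{j=1}^{\lceil K\rceil}U_{j,Y}.
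\]
For $B\in\mathcal A$, \eqref{eq:Ulocal} then gives $\|V_Y\|_{L^2(B)}\le C_\eps\Lambda h(M/K)^{1/3}r^{1/2}\le C_\eps N^{-1/15}r^{1/2}$. By Theorem \ref{thm:FP},
\begin{equation}\label{eq:ob2}
\int V_Y|u|^2\le(1+\eps)\int V_Y|v|^2+C_\eps N^{-1/15}\langle u,|p|u\rangle .
\end{equation}

Finally, let $m_B:=(1+\eps)N\int_B|v|^2$. Convexity gives $f_B'(n)m_B\le f_B(m_B)+f_B^*(n)$, and hence
\[
(1+\eps)N\int V_Y|v|^2\le\int f_B(m_B)\,d\mu+D(Y).
\]
We apply Jensen's inequality to the average over $B$ and integrate over $z$. Using \eqref{eq:bprop} and \eqref{eq:G}, we obtain
\[
\int f_B(m_B)\,d\mu\le\omega\iint b\Big((1-2\eps)t(k),(1+\eps)\frac{4\pi hN|v(x)|^2}{k^2}\Big)\frac{dk\,dx}{(2\pi)^3}
\le(1+C\eps)N\int G(|v|^2).
\]
Combine the last two bounds with \eqref{eq:ob1} and \eqref{eq:ob2}, and apply Lemma \ref{lem:functional}(b) to $v$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:lower}}
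We apply Lemma \ref{lem:onebody} to each $t_{X_i}$ in \eqref{eq:step1} and use $D(X_i)\le D(X)$. The result is
\[
\widetilde H\ge N(\cE_0-C\eps)+\eps\sum_it(p_i)+\mathcal R-C_\eps N^{-1/30}(\mathcal P+N),
\]
where
\begin{align*}
\mathcal R&:=\sum_iV_{X_i}(x_i)-D(X)-\int_{\mathcal C(X)}f_B(n_B)\,d\mu\\
&=\int_{\mathcal C(X)}n_B\Big[f_B'(n_B-1)\,1(n_B\ge3)-f_B'(n_B)\Big]\,d\mu .
\end{align*}
Since $f_B'(0)=0$, the bracket is at least $-2\sup f_B''$, also when $n_B=2$. By \eqref{eq:f}, \eqref{eq:apriori} with $j=1$, and \eqref{eq:params},
\[
\mathcal R\ge-C_\eps\Lambda K^{-2/3}\mathcal P\ge-C_\eps N^{-1/15}\mathcal P .
\]
By \eqref{eq:pt}, $\mathcal P\le C\sum_it(p_i)+CN$. Hence $\widetilde H\ge N(\cE_0-C\eps)$ once $N$ is large, depending only on $\eps$ and $\lambda$. As $\eps$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:upper}}
Let $u\in\mathcal D_L$, and allow constants to depend on $L$. Then $\|u\|_\infty$, $\|\nabla u\|_\infty$ and $\|\nabla u\|_2$ are at most $C$. Fix a small $\delta>0$ and put $N_0:=(1-\delta)N$. Keeping $t$ and $h$ fixed, we extend $\widetilde H$ to the bosonic Fock space over $L^2(\R^3\times\{\pm1\})$.

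\medskip\noindent\textbf{The trial state.}
Tile $\R^3$ by cubes $Q$ of side $\ell=h^{1/2}$. Call $Q$ good if $m_Q:=\min_Q|u|\ge\delta$. The good cubes have total volume at most $\delta^{-2}$, and $u$ has constant sign on each of them. Let $\chi_j$ run through the real normalized Dirichlet eigenfunctions of the good cubes whose eigenvalues $k_j^2$ satisfy $\delta\le hk_j\le\delta^{-1}$. We extend them by zero. They form an orthonormal family with at most $C_\delta h^{-3}=o(N)$ elements.

For $\chi_j$ supported in $Q$, put $g_j:=4\pi hN_0m_Q^2/k_j^2$. Let $\nu_j$ be the minimizer in \eqref{eq:b} for $(\tau,g)=(t(k_j),g_j)$. By \eqref{eq:ttilde}, $\nu_j\le C_\delta$.

The functions $u(x)/\sqrt2$ and $e\chi_j(x)/\sqrt2$ of $(x,e)$ are orthonormal; let $a_0$ and $a_j$ be their annihilation operators. Following \cite[Section 3]{S}, let $\Psi$ be the product of the coherent state with $a_0\Psi=\sqrt{N_0}\,\Psi$ and the squeezed states with
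\[
\langle a_j\rangle=0,\qquad\langle a_j^*a_j\rangle=\nu_j,\qquad\langle a_j^2\rangle=-\sqrt{\nu_j(\nu_j+1)}.
\]
All other modes are empty. In normal ordered expectations the charge density may be replaced by $\sqrt{N_0}\,u\sum_j\chi_j(a_j+a_j^*)$, because its other terms cancel in the sum over $e$. Therefore
\[
\langle\widetilde H\rangle=N_0\langle u,tu\rangle+\sum_j\Big[\langle\chi_j,t\chi_j\rangle\nu_j+4\pi hN_0\langle u\chi_j,p^{-2}u\chi_j\rangle\big(\nu_j-\sqrt{\nu_j(\nu_j+1)}\big)\Big].
\]
Since $t$ is a concave function of $p^2$, we have $\langle\chi_j,t\chi_j\rangle\le t(k_j)$. By the Cauchy-Schwarz inequality,
\[
\langle u\chi_j,p^{-2}u\chi_j\rangle\ge\langle\chi_j,u\chi_j\rangle^2/\|\nabla\chi_j\|_2^2\ge m_Q^2/k_j^2 .
\]
It follows that
\begin{equation}\label{eq:trial}
\langle\widetilde H\rangle\le N\langle u,tu\rangle-\sum_jb(t(k_j),g_j).
\end{equation}

\medskip\noindent\textbf{The sum over modes.}
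With $s_Q:=(1-\delta)m_Q^2$, the modes of a good cube contribute
\[
K\sum_{\substack{k\in\pi h^{1/2}\mathbb N^3\\ \delta\le|k|\le1/\delta}}b\Big(\tilde t(k),\frac{4\pi s_Q}{k^2}\Big)
=N|Q|\bigg(\int_{\delta\le|k|\le1/\delta}b\Big(\tilde t(k),\frac{4\pi s_Q}{k^2}\Big)\frac{dk}{(2\pi)^3}+o(1)\bigg).
\]
For fixed $\delta$ the Riemann sums converge uniformly, since by \eqref{eq:ttilde} and convexity the functions $\tilde t$ are uniformly positive and uniformly Lipschitz on the shell. Using $b(\tau,g)\le g/2$ for $|k|<\delta$ and $b(\tau,g)\le g^2/(4\tau)$ for $|k|>1/\delta$, we see that the integral is at least $G(s_Q)-C\delta s_Q$.

By convexity and \eqref{eq:Gupper}, $G$ is uniformly Lipschitz on bounded intervals. On a good cube we therefore have $G(s_Q)\ge G(u^2)-C(\delta u^2+\ell)$. On the other cubes $|u|\le2\delta$ for large $N$, so that $G(u^2)\le C\delta^{1/2}u^2$. Inserting these bounds in \eqref{eq:trial}, we find
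\begin{equation}\label{eq:trial2}
\langle\widetilde H\rangle\le N\big(\cE(u)+C\delta^{1/2}+o(1)\big).
\end{equation}

\medskip\noindent\textbf{Fixing the particle number.}
Let $\Psi_n$ be the $n$-particle component of $\Psi$. Every $f$ in the span of the occupied modes satisfies $\|\nabla f\|_2\le C_\delta h^{-1}\|f\|_2$. Hardy's inequality thus gives $\langle\Psi_n,\widetilde H\Psi_n\rangle\ge-C_\delta n^2\|\Psi_n\|^2$.

The particle number in $\Psi$ is a sum of independent random variables: one Poisson variable of mean $N_0$, and $o(N)$ variables with fourth moments at most $C_\delta$. For large $N$, its mean $\bar n$ is at most $(1-\delta/2)N$ and its fourth central moment is at most $C_\delta N^2$. Hence
\[
\sum_{n>N}n^2\|\Psi_n\|^2\le C_\delta N^{-2}\sum_n(n-\bar n)^4\|\Psi_n\|^2\le C_\delta .
\]
Using \eqref{eq:mono} for $n\le N$, we conclude that $\langle\widetilde H\rangle\ge\widetilde E-C_\delta$. Together with \eqref{eq:trial2} this proves the theorem, as $\delta$ is arbitrary. \qed

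\section{Proof of Theorems \ref{thm:onemode} and \ref{thm:FP}}\label{sec:tools}

\begin{proof}[Proof of Theorem \ref{thm:onemode}]
We use an uncertainty relation of the kind familiar from spin squeezing; see for instance \cite{SM}. Let $\Psi$ be normalized, and put $\nu:=\langle\sum_iP_i\rangle$ and $\xi:=\langle\sum_iR_i\rangle$.

If $O$ is a bounded one-particle operator with $\langle1,O1\rangle=1$, then $O-1=(O-1)R+R(O-1)(1-R)$. Consequently
\begin{equation}\label{eq:O}
\Big|\Big\langle\sum_iO_i\Big\rangle-n\Big|\le2\|O-1\|\sum_i\|R_i\Psi\|\le2\|O-1\|\sqrt{n\xi}.
\end{equation}
Let $Z:=\sum_ie_i\varphi(x_i)$ and $\beta:=\sum_ie_i(|1\rangle\langle\varphi|)_i$. We have $\|\beta\Psi\|\le\sum_i\|P_i\Psi\|\le\sqrt{n\nu}$. Also $[\beta,\beta^*]=\sum_i(1-R-P)_i\le n$, so $\|\beta^*\Psi\|\le\sqrt{n(\nu+1)}$. A direct computation gives
\[
\tfrac12[Z,\beta^*-\beta]=\sum_iO_i,\qquad O=\tfrac12\big(|\varphi^2\rangle\langle1|+|1\rangle\langle\varphi^2|\big)-P,
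\]
and $\langle1,O1\rangle=1$. The number $m:=\langle\sum_iO_i\rangle=\operatorname{Re}\langle Z\Psi,(\beta^*-\beta)\Psi\rangle$ therefore satisfies
\[
m\ge n-C\sqrt{n\xi},\qquad|m|\le\|Z\Psi\|\sqrt n\,\big(\sqrt{\nu+1}+\sqrt\nu\big).
\]
Since $m^2/n\ge2m-n$, it follows that
\[
\langle Z^2\rangle\ge\frac{m^2}n\big(\sqrt{\nu+1}-\sqrt\nu\big)^2\ge n+2n\big(\nu-\sqrt{\nu(\nu+1)}\big)-C\sqrt{n\xi}.
\]
The interaction equals $\frac12(Z^2-\sum_i\varphi(x_i)^2)$, and $\langle\sum_i\varphi(x_i)^2\rangle\le n+C\sqrt{n\xi}$ by \eqref{eq:O}. The total energy is thus at least
\[
\tau\nu+n\big(\nu-\sqrt{\nu(\nu+1)}\big)+\gamma\xi-C\sqrt{n\xi}.
\]
Minimize over $\nu$, using \eqref{eq:b}, and over $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
Write $u_{\mathcal A}=\int_0^\infty g_r\,dr/r$, where
\[
g_r:=\frac{\omega\kappa^3}{2\pi^2r^3}\int1_{\mathcal A}(B)\langle\psi_B,u\rangle\psi_B\,dz,\qquad\text{and put}\qquad
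q_r^2:=r^{-4}\int|\langle\psi_B,u\rangle|^2\,dz .
\]
By Fatou's lemma we may restrict $r$ to a compact subinterval of $(0,\infty)$. Since $\int\psi_B(x)^2\,dz=1$, the Cauchy-Schwarz inequality gives
\[
|g_r(x)|^2\le C_\eps r^{-6}\int1_{\mathcal A}(B)\,1_B(x)\,|\langle\psi_B,u\rangle|^2\,dz .
\]
Integrating this against $1$ and against $W^2$, we get $\|g_r\|_2\le C_\eps r^{1/2}q_r$ and $\|Wg_r\|_2\le C_\eps\eta\,r^{-1/2}q_r$. For $s\le r$, therefore,
\[
\int W|g_r||g_s|\,dx\le\|Wg_r\|_2\|g_s\|_2\le C_\eps\eta\,(s/r)^{1/2}q_rq_s .
\]
Young's inequality in the variable $\log r$ yields
\[
\int W|u_{\mathcal A}|^2\le C_\eps\eta\int q_r^2\,\frac{dr}r\le C_\eps\eta\int k_B|\langle\psi_B,u\rangle|^2\,d\mu .
\]
It remains to apply \eqref{eq:multiplier} with $m(k)=k$.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:wavelet} and \ref{lem:count}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:wavelet}]
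Let $\psi\ne0$ be the Laplacian of a real radial Schwartz function. Write $\widehat\psi(s)=\int e^{-i\xi\cdot x}\psi(x)\,dx$ for $|\xi|=s$, so that $\widehat\psi(s)=O(s^2)$. Set
\[
M_j:=\int_0^\infty s^{j-1}|\widehat\psi(s)|^2\,ds,\qquad\kappa:=(M_2/M_0)^{1/2}.
\]
Let $\sigma$ be the random variable $s/\kappa$ under the probability measure $M_0^{-1}|\widehat\psi(s)|^2\,ds/s$. Then $\mathbb E\sigma^2=1$. The law of $\sigma$ does not change if $\psi$ is dilated or multiplied by a constant.

Choose a real radial Schwartz function $\phi\ne0$ whose Fourier transform is supported in a thin shell around the unit sphere. For $\psi=\Delta\phi$ we then have
\begin{equation}\label{eq:sigma}
\mathbb E\max\{\sigma,\sigma^{-1}\}^3<1+\eps .
\end{equation}
The left side is continuous in $\phi$ in the Schwartz topology, so \eqref{eq:sigma} also holds for some real radial $\phi\in C_c^\infty$. After dilation and normalization, $\psi=\Delta\phi$ is supported in $B(0,1)$, has mean zero, and has norm one. Plancherel's formula gives $M_3=2\pi^2$. We put $\omega:=\mathbb E\sigma^3=2\pi^2/(M_0\kappa^3)\le1+\eps$, so that $d\mu=M_0^{-1}r^{-4}\,dr\,dz$.

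For fixed $r$, we have $\int P_B\,dz=r^3|\widehat\psi(r|p|)|^2$. Hence
\[
\int m(k_B)P_B\,d\mu=\mathbb E\,m(|p|/\sigma).
\]
With \eqref{eq:sigma} this proves \eqref{eq:multiplier}. The choices $m=1$ and $m(k)=4\pi/k^2$ give the first and third identities in \eqref{eq:resolution}, since $4\pi/p^2$ has kernel $|x-y|^{-1}$. The third integral converges absolutely because only radii $r>|x-y|/2$ contribute.

Finally, $\int R_B\,dz=|B|(1-\zeta(r|p|)^2)$, where $\zeta$ is the Fourier transform of the uniform probability measure on the unit ball. As $0\le1-\zeta(s)^2\le C\min\{1,s^2\}$, integration against $r^{-5}\,dr$ gives a multiple of $|p|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $d(x)$ be the distance from $x$ to its $j$-th nearest point in $Y$, with $d=\infty$ if there is none. If $x\in B$ and $n_{2B}(Y)\ge j$, then $r\ge d(x)/3$. Hence $U_{j,Y}\le C_\eps/d$.

Now fix a ball $B$. For $s\le r$,
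\[
|\{x\in B:d(x)<s\}|\le j^{-1}\int_Bn_{B(x,s)}(Y)\,dx\le Cs^3n_{2B}(Y)/j .
\]
Use this bound for $s\le s_0:=r(1+n_{2B}(Y)/j)^{-1/3}$, and the bound $|B|$ for $s>s_0$. We obtain
\[
\int_Bd^{-2}=\int_0^\infty2s^{-3}|\{x\in B:d(x)<s\}|\,ds\le Cr\big(1+n_{2B}(Y)/j\big)^{2/3},
\]
which gives \eqref{eq:Ulocal}. The last assertion follows from Theorem \ref{thm:FP}.
\end{proof}

\section{Proof of Lemma \ref{lem:functional}}\label{app:B}
Choose $J'>J$ with $J'\lambda^{1/3}<S$, and let $a$ be as in \eqref{eq:Gupper}. Taking $v=a\lambda^{-1/3}\le c$ in \eqref{eq:pt} gives $a|p|\le\lambda^{1/3}t+C$. Let $\|u\|_2\le1$. By \eqref{eq:GN}, H\"older's inequality and \eqref{eq:pt},
\[
J'a\int|u|^{8/3}\le\frac{J'\lambda^{1/3}}S\langle u,tu\rangle+C,\qquad
\int|u|^{5/2}\le\Big(\int|u|^{8/3}\Big)^{3/4}\le C\big(\langle u,tu\rangle+1\big)^{3/4}.
\]
So \eqref{eq:Gupper} gives $\int G(|u|^2)\le\theta\langle u,tu\rangle+C$, with $\theta<1$ depending only on $\lambda$. It follows that
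\begin{equation}\label{eq:coercive}
\langle u,tu\rangle+\int G(|u|^2)\le C_1\cE(u)+C_2 .
\end{equation}
In particular, $\cE_0\ge-C$. For the upper bound on $\cE_0$, dilate a fixed normalized test function to size $\ell\ge1$. By $t\le p^2/2$ and the lower bounds on $G$ after \eqref{eq:ttilde}, its energy is at most $C\ell^{-2}-C^{-1}\ell^{-1}$. A large fixed $\ell$ proves (a).

Since $G$ is convex and $G(0)=0$,
\begin{equation}\label{eq:normalize}
\cE(u)\ge\|u\|_2^2\,\cE(u/\|u\|_2)\ge\cE_0\qquad\text{for }0<\|u\|_2\le1 .
\end{equation}
By \eqref{eq:coercive}, the expression in (b) is at least $(1-C_1\delta)\cE(u)-C_2\delta$. For $C_1\delta\le1$ this is at least $\cE_0-C_2\delta$, which proves (b).

For (c), we may take $\delta$ so small that $\cE_0+\delta<0$. Choose a normalized $u$ with $\cE(u)\le\cE_0+\delta/2$. We may assume $u\ge0$, by \cite[Theorem 7.13]{LL}. By \eqref{eq:coercive} and \eqref{eq:pt}, $\|u\|_{H^{1/2}}\le C$. The real function $v:=1(|p|\le L)u$ satisfies
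\[
\langle v,tv\rangle\le\langle u,tu\rangle,\qquad\|u-v\|_2\le CL^{-1/2},\qquad\|u-v\|_3\le C .
\]
Thus $u-v\to0$ in $L^{5/2}\cap L^{8/3}$ as $L\to\infty$, uniformly in $N$ and $\alpha$. Since $G'(s)\le G(2s)/s\le C(s^{1/4}+s^{1/3})$, H\"older's inequality gives $\cE(v)\le\cE_0+\delta$ for some $L$ depending only on $\delta$ and $\lambda$. This energy is negative, so by \eqref{eq:normalize} it does not increase when $v$ is normalized. \qed

\end{document}
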